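\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\title[Full motives with a maximal Hodge gap]{Full motives realizing\\ Hodge vectors with a maximal gap}
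\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every weight $w\ge2$ and every sufficiently large $d$, we construct a motive over $\Q$ with rational coefficients and Hodge vector $(d,0,\dots,0,d)$ whose $2$-adic Galois image is open in the group of symplectic or orthogonal similitudes. This solves the inverse Hodge problem for all but finitely many vectors of this shape in each weight. Such motives cannot vary in families, and the earlier examples of Scholl provide one value of $d$ in each odd weight. Our motives are obtained from the Legendre family by a quadratic twist and a pullback along an explicit Belyi polynomial.
\end{abstract}
\maketitle

\section{Introduction}

The most basic invariant of a pure motive of weight $w$ is its Hodge vector $(h^{w,0},\dots,h^{0,w})$. Hodge symmetry is the only restriction on this vector: Arapura \cite{Ara} realized every symmetric vector in a power of an elliptic curve with complex multiplication. The Mumford--Tate groups of these examples are commutative. It is much harder to decide which vectors belong to motives over $\Q$ that are irreducible, or whose motivic Galois group is as large as a polarization permits. This is the inverse Hodge problem discussed by Roberts \cite{Rob}. Hypergeometric motives solve it for many vectors; see the survey \cite{RRV}.

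The usual method is to find a family with large geometric monodromy and to specialize it. This method is not available for the vectors
\begin{equation}\label{eq:gap}
 (d,0,\dots,0,d),\qquad w\ge2 .
\end{equation}
By Griffiths transversality, a variation of Hodge structure of this type is locally constant. Hence only countably many such Hodge structures come from geometry, and Totaro \cite{Tot}, who classified the possible endomorphism algebras, points out how little is known about them. Cusp forms on congruence subgroups give many examples, but the Hecke operators split them into pieces of rank two. Special hypergeometric motives give other vectors with interior zeros, and their groups can be tested one at a time with Frobenius polynomials \cite{RRV}.

The closest earlier result is due to Scholl. He attached Galois representations of type \eqref{eq:gap} to cusp forms on noncongruence subgroups \cite{Sch85}. For three particular subgroups and every odd $w\ge3$, he proved that the primitive part has dimension $w-1$ and open image in $\mathrm{GSp}_{w-1}$ \cite{Sch96,Sch06}. This realizes \eqref{eq:gap} for $d=(w-1)/2$. He suggested that orthogonal examples should exist in even weight as well. His proof rests on an element of inertia that acts with a single Jordan block, which ties the rank to the weight. We are not aware of a construction that gives infinitely many values of $d$ in any one weight $w\ge2$.

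In this article we realize every sufficiently large $d$ in every weight $w\geq 2$.

\section{Summary of results}

Motives are understood in the sense of Andr\'e \cite{And}, as in \cite{RRV}. A motive of weight $w$ and rank $2d$ is polarizable, so its motivic Galois group lies in $\mathrm{GSp}_{2d}$ if $w$ is odd and in $\mathrm{GO}_{2d}$ if $w$ is even. We call the motive \emph{full} if its group contains the identity component of this similitude group. We write $G_\Q$ for the absolute Galois group of $\Q$.

\begin{theorem}\label{thm:main}
For every $w\ge2$ there is an integer $d_0(w)$ with the following property. For every $d\ge d_0(w)$ there is a motive over $\Q$, with coefficients in $\Q$, of weight $w$ and Hodge vector $(d,0,\dots,0,d)$, such that the image of $G_\Q$ on its $2$-adic realization is open in the group of symplectic ($w$ odd) or orthogonal ($w$ even) similitudes. In particular, the motive is full.
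\end{theorem}

The motives are explicit and depend on three integers. Let $c_0\ge2$ be the absolute constant provided by the proof of Proposition~\ref{prop:alt}.

\begin{definition}\label{def:adm}
Let $s$ be an odd and $b$ an even positive integer, and let $p\equiv1 \pmod 4$ be a prime with $p\ge s+4$. Put
\[
 e=p-s-1,\qquad D=p+sb,\qquad m=e+sb=D-s-1 .
\]
The triple $(s,p,b)$ is \emph{admissible} in weight $w$ if $\gcd(pe,sb)=1$ and $b\ge c_0wp^5$.
\end{definition}

The integers $e\geq3$, $D$ and $m$ are odd. In Section~\ref{sec:twist} we attach a motive $M_w(s,p,b)$ to each triple.

\begin{theorem}\label{thm:explicit}
Let $w\ge2$ and let $(s,p,b)$ be admissible. Then $M_w(s,p,b)$ has Hodge vector $(d,0,\dots,0,d)$ with
\[
 2d=w(D-1)-s-1,
\]
and its $2$-adic Galois image is open in the group of similitudes.
\end{theorem}

The motive $M_w(s,p,b)$ is a piece of Scholl's motive for cusp forms of weight $w+1$ on a noncongruence subgroup. In weight two it is the transcendental part of a surface.

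\begin{corollary}\label{cor:surface}
For every sufficiently large $d$ there is an elliptic surface over $\Q$ of geometric genus $d$ and maximal geometric Picard number, such that the image of $G_\Q$ on the transcendental part of its $2$-adic $H^2$ is open in $\mathrm{GO}_{2d}$.
\end{corollary}

The proof plays a global and a local description against each other. Modulo $2$, the representation is built from the permutation action of $G_\Q$ on the cusps. It has one large constituent, repeated $w$ times, and some small ones. At the prime $p$ the monodromy operator has small rank, and one of its Jordan blocks links the $w$ large constituents. The small constituents cannot split off, because a cohomology class supported in certain $p$-adic discs is never invariant modulo $2$. From Scholl \cite{Sch96,Sch06} we take the use of monodromy at a bad prime, of the weight of a determinant, and of the Hodge--Tate element. Deducing large monodromy from a permutation module in characteristic two is an idea familiar from Zarhin's work on hyperelliptic Jacobians \cite{Zar}.

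Section~\ref{sec:prelim} collects facts on $p$-adic analytic domains. Section~\ref{sec:twist} contains the construction, and Section~\ref{sec:local} studies it at $p$. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:global}. In Section~\ref{sec:proof} we show that admissible triples reach every large rank.

\section{Weights and Kummer sheaves}\label{sec:prelim}

Throughout, $k=w-1\ge1$. In this section $p$ is an odd prime and $L$ is a finite extension of $\Q_p$, which we enlarge when needed.

\subsection{Weights and chains}
A $2$-adic representation of $G_L$ has a nilpotent monodromy operator $N$, which commutes with inertia. In the representations below, the eigenvalues of a Frobenius lift are Weil numbers. Their weights define a grading, and $N$ lowers weights by $2$. A \emph{chain} of length $r$ is a sequence of nonzero homogeneous vectors $y,Ny,\dots,N^{r-1}y$ with $N^ry=0$. Every subrepresentation has a basis made of chains. A chain is \emph{centered} if its average weight is $w$.

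\subsection{Standard domains}
We use the \'etale cohomology of Berkovich spaces \cite{Ber93,Ber94}, always over the completed algebraic closure, with its excision sequences, Poincar\'e duality and comparison with algebraic cohomology.

Let $a_1,\dots,a_r\in\mathcal O_L$ have distinct reductions, and let $\cA=\PP^1_{\mathcal O_L}\setminus\{a_1,\dots,a_r,\infty\}$ with coordinate $v$. A \emph{standard domain} $\Omega\subset\cA_L^{\rm an}$ is obtained from $\PP^1$ by removing, at each of these $r+1$ points, either the point itself, or a closed disc of radius less than $1$ about it, or its whole residue disc.

\begin{lemma}\label{lem:compare}
Let $\cG$ be a lisse $\Z_2$-sheaf on $\cA$ whose geometric monodromy group is a pro-$2$ group. Then there are $G_L$-equivariant isomorphisms
\[
 H^i(\Omega,\cG)\cong H^i(\cA_{\bar L},\cG)\cong H^i(\cA_{\bar\F_p},\cG).
\]
In particular, $H^i(\Omega,\cG)$ is unramified.
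\end{lemma}

\begin{proof}
Geometrically, each $\cG/2^j$ is a successive extension of constant sheaves $\F_2$. It is therefore enough to prove that restriction to $\Omega$ is an isomorphism for $\F_2$. In that case both $H^1$ have as a basis the Kummer classes of the functions $v-a_i$, and the higher cohomology vanishes; see \cite[Ch.~8]{FvdP}. The second isomorphism is specialization for tame sheaves \cite[Exp.~XIII]{SGA1}.
\end{proof}

\subsection{Kummer sheaves}
For an invertible function $g$, let $\chi(g)$ be the rank one sheaf defined by $\sqrt g$. Let $\cK(g)$ be the extension of $\Q_2(-1)$ by $\Q_2$ given by the Kummer class $\kappa_g$ of $g$. The first cohomology of a Tate curve with parameter $q$ is $\cK(q)$.

The sheaf $\Sym^k\cK(g)$ is geometrically free of rank one over
\[
 R=\Q_2[\nu]/(\nu^{w}).
\]
Its graded pieces are $\nu^iR/\nu^{i+1}R=\Q_2(i-k)$. Over $L^{\rm nr}$, the fundamental group acts through $\exp(\kappa_g\nu)$.

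\begin{lemma}\label{lem:kummer}
Let $\Omega$ be standard and let $g=c\,g_0\,(1+h)$, where $c\in L^\times$ with $|c|\ne1$, $g_0=\prod_i(v-a_i)^{e_i}$, and $|h|<1$ on $\Omega$. Let $\epsilon\in\{0,1\}$ and put $H=H^1(\Omega,\Sym^k\cK(g)\otimes\chi(g)^\epsilon)$. After enlarging $L$, the following hold.
\begin{enumerate}
\item $N$ acts on $H$ as a nonzero multiple of $\nu$.
\item $H/\nu H\cong H^1(\cA_{\bar\F_p},\chi(g_0)^\epsilon)(-k)$.
\item As an $R$-module, $H$ is the quotient of $R^r$ by the vector with entries $(-1)^{\epsilon e_i}\exp(e_i\nu)-1$. It is free of rank $r-1$ if some $\epsilon e_i$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial series provides all $2$-power roots of $1+h$, and we may assume that $c$ is a square. Thus $\chi(g)=\chi(g_0)$ and $\kappa_g=\kappa_c+\kappa_{g_0}$. By Lemma~\ref{lem:compare}, inertia acts trivially on the cohomology formed with $g_0$. So it acts on $H$ by $\exp(\kappa_c\nu)$, and $\kappa_c$ is nonzero on inertia because $|c|\neq1$. This gives (1). Part (2) follows from the vanishing of $H^2$. For (3), record a cocycle by its values on the $r$ free generators $\gamma_i$ of the geometric fundamental group of $\cA_{\bar L}$, where $\gamma_i$ is a loop about $a_i$.
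\end{proof}

\section{The twist construction}\label{sec:twist}

From now on $(s,p,b)$ is admissible in weight $w\geq2$.

\subsection{A Belyi polynomial}
Define
\begin{equation}\label{eq:f}
 Q(x)=\sum_{j=0}^s(-1)^j\binom sj\frac{x^j}{p+bj},\qquad
 f(x)=x^p\left(\frac{Q(x)}{Q(1)}\right)^{b}.
\end{equation}
Belyi maps of this hypergeometric kind are well known; see for instance \cite{Vid}. We have
\[
 pQ+bxQ'=(1-x)^s,\qquad Q(1)=\frac{s!\,b^s}{\prod_{j=0}^s(p+bj)} .
\]
So $Q$ has $s$ simple roots, all different from $0$ and $1$. We denote their set by $Z$. Moreover,
\begin{equation}\label{eq:fprime}
 f'(x)=Q(1)^{-b}\,x^{p-1}Q(x)^{b-1}(1-x)^s .
\end{equation}
Hence $f$ has degree $D$ and is branched only over $0,1,\infty$. The fiber over $1$ consists of $x=1$, with multiplicity $s+1$, and a set $B$ of $m$ simple points. Put
\[
 S=\{0,1\}\cup Z\cup B,\qquad C=\AAA^1\setminus S .
\]
We refer to the points of $S\cup\{\infty\}$ as cusps. For an analytic domain $\Omega\subset\PP^1$, we write $\Omega^\circ$ for the complement of the cusps in $\Omega$.

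\subsection{The twisted family}
Let $\mathcal E$ be the $\Z_2$-sheaf of first cohomology groups of the Legendre family $\eta^2=\xi(\xi-1)(\xi-t)$ over $X=\PP^1\setminus\{0,1,\infty\}$. Define
\[
 \cS=(\Sym^k\mathcal E\otimes\chi(1-t))\otimes\Q_2,\qquad \cF=f^*\cS .
\]
Let $\Lambda\subset\cF$ be the lattice coming from $\mathcal E$. The $2$-torsion of the Legendre family is rational. Therefore $\Lambda/2$ is a constant sheaf over $\Q$, and all monodromy groups of these sheaves are pro-$2$ groups.

The sheaf $\cS$ is lisse on $X$ over $\Z[1/2]$. On the punctured $p$-adic residue discs of $t=1$ and $t=\infty$, Tate uniformization gives, over a suitable $L$,
\begin{equation}\label{eq:tate}
 \cS\cong\Sym^k\cK(1-t)\otimes\chi(1-t),\qquad
 \cS\cong\Sym^k\cK(1/t)\otimes\chi(1/t)^{w},
\end{equation}
respectively. At every cusp, the local monodromy of $\cF$ is a sign times a regular unipotent element. The signs are listed in Table~\ref{tab:cusps}.

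\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
cusps & $0$ & $Z$ & $1$ & $B$ & $\infty$\\
\hline
number & $1$ & $s$ & $1$ & $m$ & $1$\\
value of $f$ & $0$ & $0$ & $1$ & $1$ & $\infty$\\
ramification index & $p$ & $b$ & $s+1$ & $1$ & $D$\\
sign & $+$ & $+$ & $+$ & $-$ & $(-1)^w$\\
\hline
\end{tabular}
\medskip
\caption{Cusps and local monodromy}\label{tab:cusps}
\end{table}

We write $j_*$ for extension across the cusps, and set
\[
 V=H^1(\PP^1_{\bar\Q},j_*\cF)\subset H^1(C_{\bar\Q},\cF),\qquad V_\old=f^*H^1(\PP^1_{\bar\Q},j_*\cS).
\]
Poincar\'e duality gives a perfect $(-1)^w$-symmetric pairing $V\times V\to\Q_2(-w)$. We have an orthogonal decomposition $V=V_\old\oplus V_\new$, where $V_\new$ is the kernel of the trace. By \cite[3.2.3]{Del}, $V$ is pure of weight $w$ at the primes of good reduction. The representation $V_\old$ has good reduction at $p$.

\begin{proposition}\label{prop:motive}
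The space $V_\new$ is the $2$-adic realization of a motive $M_w(s,p,b)$ over $\Q$, with rational coefficients and Hodge types $(w,0)$ and $(0,w)$. Its rank is
\begin{equation}\label{eq:n}
 n=wm+ks-1=w(D-1)-s-1 .
\end{equation}
If $w=2$, then $V_\old=0$.
\end{proposition}

\begin{proof}
We follow the Kuga--Sato construction; compare \cite{Sch85,Sch96}. Let $\tilde C\to C$ be the double cover defined by $\sqrt{1-f}$. Let $\mathcal Y\to\tilde C$ be the $k$-fold fiber power of the pulled back Legendre family. The group $(\{\pm1\}^k\rtimes\mathfrak S_k)\times\{\pm1\}$ acts on $\mathcal Y$. The eigenspace of $H^w(\mathcal Y)$ for the product of all the sign characters is $H^1(C,\cF)$, and its part of weight $w$ is $V$.

The weight $w$ part of $H^w$ of a smooth variety is the cokernel of a Gysin map between smooth projective varieties. It is thus a motive, functorially in the variety. So $V$, $V_\old$ and $V/V_\old$ are realizations of motives.

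The curve $\tilde C$ is finite \'etale over $X$. It is therefore the quotient of the upper half plane by a subgroup of finite index in $\mathrm{SL}_2(\Z)$. The Eichler--Shimura isomorphism for cusp forms of weight $k+2$ on this subgroup gives the Hodge types; see \cite[\S12]{Zuc}.

By the Euler--Poincar\'e formula, $\dim V$ is the sum over the cusps of the codimensions of the local invariants, minus $2w$. This codimension is $k$ for the sign $+$ and $w$ for the sign $-$. Let $\delta$ be its value at $\infty$, which is the same for $\cF$ and $\cS$. Then
\[
 \dim V=wm+k(s+2)+\delta-2w,\qquad \dim V_\old=k+w+\delta-2w .
\]
This gives \eqref{eq:n}. For $w=2$ we have $\delta=1$, so $V_\old=0$.
\end{proof}

By \cite{Fal}, $V_\new$ is Hodge--Tate at $2$ with exactly two weights.

\subsection{A first example}
Take $s=1$ and $p=5$. Then $e=3$ and
\[
 f(x)=x^5\left(\frac{b+5-5x}{b}\right)^b .
\]
The triple is admissible for every large even $b$ prime to $15$, and the rank is $w(b+4)-2$. This one-parameter series already gives infinitely many $d$ in each weight. The parameter $s$ is needed to reach all residue classes.

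\section{Reduction at the prime $p$}\label{sec:local}

\subsection{Discs}
Fix an embedding $\bar\Q\subset\bar\Q_p$, and put $\varrho=|p|^{-1/s}>1$. Consider the open discs
\[
 \Delta=\{|x-1|<1\}\subset O_0=\{|x|<\varrho\},\qquad O_z=\{|x-z|<\varrho\}\quad(z\in Z),
\]
and let $P$ be the complement of $O_0\cup\bigcup_zO_z$ in $\PP^1$. Let $B_0=B\cap\Delta$ and $B_1=B\setminus B_0$.

\begin{lemma}\label{lem:discs}
\begin{enumerate}
\item The discs $O_0$ and $O_z$, $z\in Z$, are pairwise disjoint, and $|f|>1$ on $P$.
\item The set $B_0$ has $e$ elements, and $|\alpha-1|=|p|^{1/e}$ for $\alpha\in B_0$. The points of $B_0$ have mutual distance $|p|^{1/e}$.
\item Over $\Q_p(z)$ there is a coordinate $y$ identifying $O_z$ with the open unit disc, such that $f=c_zy^b$ and $|c_z|=\varrho^{\,p}$. Each $O_z$ contains $b$ points of $B$, and these make up $B_1$.
\item Inertia at $p$ acts tamely on $S$. A generator of tame inertia permutes each of $Z$, $B_0$, $B_1$ cyclically.
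\end{enumerate}
\end{lemma}

\begin{proof}
Since $p>s$ and $p\nmid b$, the polynomial $pQ$ has constant term $1$, and all its other coefficients have valuation $1$. Its reverse is an Eisenstein polynomial of degree $s<p$. Hence the points of $Z$ have absolute value $\varrho$ and mutual distance $\varrho$, and tame inertia permutes them cyclically. On $P$ we have $|x|\ge\varrho$ and $|pQ(x)|\ge1$, while $pQ(1)$ is a unit. This proves (1).

We have $f\equiv x^p\pmod p$. By \eqref{eq:fprime}, the lowest term of $f(1+u)-1$ has degree $s+1$, and its coefficient has valuation $1$. Weierstrass preparation gives
\begin{equation}\label{eq:weier}
 1-f(1+u)=u^{s+1}E(u)\cdot(\text{a unit of }\Z_p[[u]]),
\end{equation}
where $E$ is an Eisenstein polynomial of degree $e<p$. This proves (2), and (4) for $B_0$.

Write $x=z(1+u)$ on $O_z$. Then $f=c_zu^b(1+h)$, where $h(0)=0$, $|h|<1$, and $c_z$ is $z^p$ times a unit of $\Q_p(z)$. As $p\nmid b$, we may take $y=u(1+h)^{1/b}$. The points of $B$ in $O_z$ are the $b$ solutions of $y^b=1/c_z$. Since $e+sb=m$, this proves (3). The valuation of $c_z$ in $\Q_p(z)$ is $-p$, which is prime to $b$. So each point of $B_1$ generates a totally and tamely ramified extension of $\Q_p$ of degree $sb$. This completes (4).
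\end{proof}

\subsection{The Galois group of the cusps}

\begin{proposition}\label{prop:alt}
If the absolute constant $c_0$ is large enough, then the image of $G_\Q$ in the symmetric group of $B$ contains the alternating group $\mathfrak A_m$.
\end{proposition}

\begin{proof}
Suppose that the action is not transitive. By Lemma~\ref{lem:discs}(4), $B_0$ is then an orbit, so any $\alpha\in B_0$ has degree $e$. Put $\beta=Q(\alpha)/Q(1)$. Then $\alpha^p\beta^b=1$, so the logarithmic Weil heights satisfy $b\,h(\beta)=p\,h(\alpha)$.

The coefficients of $Q/Q(1)$ can be written with a common denominator so that the denominator and the numerators are at most $(2D)^s$ in absolute value. As $\alpha$ is a root of $Q/Q(1)-\beta$, we get
\[
 h(\alpha)\le s\log(2D)+h(\beta)+\log4 .
\]
Hence $h(\beta)\ll p^2(\log b)/b$. By Dobrowolski's theorem \cite{Dob}, a nonzero algebraic number of degree at most $p$ is either a root of unity or has height $\gg p^{-2}$. Both implied constants are absolute. Since $b\ge c_0p^5$, it follows for large $c_0$ that $\beta$ is a root of unity, and then so is $\alpha$. But a root of unity $\alpha\neq1$ satisfies $|\alpha-1|\ge|p|^{1/(p-1)}>|p|^{1/e}$. This contradicts Lemma~\ref{lem:discs}(2), so the action is transitive.

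Since $\gcd(e,sb)=1$, the image contains an $e$-cycle and an $sb$-cycle. For any system of blocks, the support of the $sb$-cycle either lies in one block or is a union of blocks. In the first case the blocks have more than $m/2$ elements. In the second case their size divides $\gcd(sb,m)=1$. So the action is primitive. A primitive group of degree $m$ that contains a cycle of length $e$ with $1<e<m/2$ contains $\mathfrak A_m$, by Marggraf's theorem \cite[Thm.~13.5]{Wie}.
\end{proof}

\subsection{Reduction modulo two}
Since $\Lambda/2$ is constant, Kummer theory gives an isomorphism of $G_\Q$-modules
\begin{equation}\label{eq:mod2}
 H^1(C_{\bar\Q},\Lambda/2)=\F_2[S]\otimes\F_2^{\,w},
\end{equation}
where $c\in S$ corresponds to the class of $x-c$. As $m$ is odd, $\F_2[B]=U\oplus\F_2$, where $U$ consists of the vectors with sum zero. The module $U$ has dimension $m-1$. It is self-dual, and absolutely irreducible for $\mathfrak A_m$. It occurs $w$ times in \eqref{eq:mod2}, and all other constituents are trivial or come from $\F_2[Z]$.

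For a subrepresentation $W$ of $V\otimes\bar\Q_2$, let $\mu(W)$ be the multiplicity of $U$ in the reduction of $W$. Then $\mu(V)\le w$. We also have $\mu(V_\old)=0$, by the analogue of \eqref{eq:mod2} on $X$.

By \eqref{eq:mod2}, the subgroup of $G_\Q$ that fixes $S$ pointwise acts on $V$ through a pro-$2$ group. So wild inertia at $p$ acts trivially. Choose an element $\tau$ of tame inertia whose components are generators at the primes dividing $e$ and trivial at all other primes. On $S$ it acts as an $e$-cycle on $B_0$ and fixes the other points. On $V$ we have $\tau^e=1$.

Fix a primitive $e$-th root of unity $\psi$, and let $W_\psi$ denote the $\psi$-eigenspace of $\tau$. Every $e$-th root of unity other than $1$ occurs once as an eigenvalue of $\tau$ on $U$, and $\tau$ acts trivially on the other constituents. Since $e$ is odd, we obtain
\begin{equation}\label{eq:mu}
 \dim W_\psi=\mu(W),\qquad \operatorname{codim}V^{\tau}\le w(e-1).
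\end{equation}

\subsection{Cohomology of the pieces}
We define two subspaces of $V$ that are stable under $G_{\Q_p}$:
\[
 T=\operatorname{im}H^1_c(\Delta,j_*\cF),\qquad K=\operatorname{im}\bigoplus_{z\in Z}H^1_c(O_z,j_*\cF).
\]
We will often use that $\cF$ has neither invariants nor coinvariants on a connected domain containing a point of $B$, because the sign there is $-$.

\begin{lemma}\label{lem:T}
The space $T$ restricts isomorphically onto $H^1(\Delta,j_*\cF)$. It is the direct sum of $e-1$ chains with weights $2w-1,\dots,3,1$ and one chain with weights $2k,\dots,4,2$. Moreover $V_\psi=T_\psi$, and this space is a single chain of length $w$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a root of $E$ and put $v=(x-1)/\varpi$. By Lemma~\ref{lem:discs}(2), $\Delta^\circ$ is a standard domain. By \eqref{eq:tate} and \eqref{eq:weier}, Lemma~\ref{lem:kummer} applies with $g=1-f$, $\epsilon=1$, $|c|=|\varpi|^p$ and
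\[
 g_0=v^{s+1}\prod_{i=1}^e(v-a_i).
\]
The degree of $g_0$ is $p$, which is odd. So the monodromy on the boundary annulus of $\Delta$ has sign $-$, and this annulus has no cohomology. Hence $H^1_c(\Delta,j_*\cF)\to H^1(\Delta,j_*\cF)$ is an isomorphism. This proves the first claim.

The module $H=H^1(\Delta^\circ,\cF)$ is free of rank $e$ over $R$. The space $H^1(\cA_{\bar\F_p},\chi(g_0))$ has a part of weight $1$ and dimension $e-1$, coming from the hyperelliptic curve $\eta^2=\prod(v-a_i)$. It also has a line of weight $2$, coming from the puncture $v=0$. Thus $H$ consists of $e-1$ chains with top weight $2w-1$ and one chain with top weight $2w$, all of length $w$. The cusps in $B_0$ have no local cohomology. So $T$ is the kernel of the restriction to the puncture $v=0$, which maps $H$ onto a line of weight $2w$. This gives the list of chains.

We have $H^1(\Delta^\circ,\Lambda/2)=\F_2[B_0\cup\{1\}]\otimes\F_2^{\,w}$, and $\tau$ acts trivially on $H^0(\Delta^\circ,\Lambda/2)$. Hence $\dim H_\psi=w$. As a direct summand of a free $R\otimes\bar\Q_2$-module, $H_\psi$ is a single chain. The element $\tau$ has odd order, so it acts trivially on the $\Q_2$-line $H/T$, and $H_\psi=T_\psi$. Finally $\dim V_\psi=\mu(V)\le w$.
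\end{proof}

\begin{lemma}\label{lem:K}
The space $K$ has dimension $s(bw-1)$, it is killed by $N$, and its weights are $0$ and $w$. Moreover $T\cap K=0$.
\end{lemma}

\begin{proof}
The complement of $\bigcup_zO_z$ is connected and contains $B_0$. By excision, the map defining $K$ is injective. In the coordinate $c_z^{1/b}y$, the disc $O_z$ has radius greater than $1$, and $\cF$ is the pullback $\cG$ of $\cS$ under the $b$-th power map. Lemma~\ref{lem:compare} and duality give
\begin{equation}\label{eq:Kz}
 H^1_c(O_z,j_*\cF)\cong H^1_c(\AAA^1_{\bar\F_p},j_*\cG)
\end{equation}
over $L$. So $N=0$ on this space. Its dimension is $k+bw-w=bw-1$. It is an extension of $H^1(\PP^1_{\bar\F_p},j_*\cG)$, which is pure of weight $w$, by the stalk at $\infty$, which has weight $0$ by \eqref{eq:tate}. Finally, $K$ restricts to zero on $\Delta$, so $T\cap K=0$.
\end{proof}

\begin{lemma}\label{lem:P}
The restriction $V\to H^1(P,j_*\cF)$ is surjective and vanishes on $T$, $K$ and $V_\old$. Its target is the direct sum of $s$ chains with weights $2w,\dots,4,2$.
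\end{lemma}

\begin{proof}
Each of the discs $O_0$ and $O_z$ contains a point of $B$, so their groups $H^2_c$ vanish. This gives surjectivity. The classes in $T$ and $K$ are supported away from $P$.

Fix $z_1\in Z$ and put $v=x/z_1$. Then $P^\circ$ is a standard domain. By \eqref{eq:tate}, Lemma~\ref{lem:kummer} applies with $g=1/f$, $\epsilon\equiv w \pmod 2$, $|c|=\varrho^{-p}$ and
\[
 g_0=v^{-p}\prod_{z\in Z}(v-z/z_1)^{-b}.
\]
As $b$ is even, $\chi(g_0)=\chi(v)$. So $H^1(\cA_{\bar\F_p},\chi(g_0)^\epsilon)$ is pure of weight $2$.

If $w$ is odd, the cusp $\infty$ has no local cohomology. Then $H^1(P,j_*\cF)=H^1(P^\circ,\cF)$, which is free of rank $s$.

If $w$ is even, a cocycle $(y_i)\in R^{s+1}$ is trivial at $\infty$ exactly when $\sum y_i\in\nu R$. The coboundaries are generated by $\nu y^*$, where $y^*\equiv(e_i)\pmod\nu$. The sum of the entries of $y^*$ is a unit, because $\sum e_i=-D$. So $H^1(P,j_*\cF)\cong\{(y_i):\sum y_i=0\}$, which is again free of rank $s$.

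In both cases the quotient of $H^1(P,j_*\cF)$ by $\nu$ embeds in $H^1(P^\circ,\cF)/\nu$, which has weight $2w$. This gives the chains.

The space $V_\old$ has weight $w$ and is killed by $N$, while the kernel of $N$ on the target has weight $2$. So $V_\old$ maps to zero if $w>2$. If $w=2$, then $V_\old=0$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Every irreducible $G_{\Q_p}$-submodule of $(T\oplus K)\otimes\bar\Q_2$ lies in $T\otimes\bar\Q_2$ or in $K\otimes\bar\Q_2$.
\end{lemma}

\begin{proof}
It suffices to show that $T$ and $K$ have no irreducible submodule in common. An irreducible submodule of $T$ is killed by $N$, so it has weight $1$ or $2$. For $w\ge3$ we conclude by Lemma~\ref{lem:K}.

Let $w=2$. The part of weight $2$ in $T$ is a $\Q_2$-line, so inertia acts on it by $\pm1$. It comes from a puncture, so the group $G_L$ acts on it as on $\Q_2(-1)$ for large $L$. We show that $K$ contains no such line.

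The inertia group of $\Q_p(z)$ acts on \eqref{eq:Kz} through its action on $c_z^{1/b}$, that is, through a surjection onto the deck group $\mu_b$. A line as above would therefore have a nonzero projection to one of
\[
 H^1_c(\AAA^1_{\bar\F_p},j_*\cS),\qquad H^1_c(\AAA^1_{\bar\F_p},j_*(\cS\otimes\chi(t))).
\]
The first space has weight $0$, since $V_\old=0$. The second has dimension $2$ and Frobenius determinant $\pm p^2$. Put $h=(p-1)/2$, which is even. The trace of Frobenius on the Legendre curve is congruent to $\sum_j\binom hj^2t^j$ modulo $p$. So the trace on the second space is an integer congruent, up to sign, to
\[
 \sum_{t\in\F_p}t^h(1-t)^h\sum_j\binom hj^2t^j\equiv\pm\sum_j(-1)^j\binom hj^3=\pm\frac{(3h/2)!}{(h/2)!^3}\not\equiv0\pmod p,
\]
by Dixon's identity. If one eigenvalue were $p$ times a root of unity, the other would be too, and $p$ would divide the trace. This proves the claim.
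\end{proof}

\section{The monodromy group}\label{sec:global}

In this section we extend scalars to $\bar\Q_2$ without changing notation.

\subsection{Classes supported in discs}
The next lemma connects the description modulo $2$ with the description at $p$.

\begin{lemma}\label{lem:support}
Let $Y\subset V$ be stable under $G_\Q$, with $\mu(Y)=0$. Then $Y\cap(T\oplus K)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:disjoint}, it is enough to prove that $Y\cap T=0$ and $Y\cap K=0$. Let $\Omega$ be the complement of $\Delta$ in the first case, and the complement of $\bigcup_zO_z$ in the second. In both cases:
\begin{itemize}
\item[(a)] $\Omega$ is connected, and contains $0$ and some points of $B$;
\item[(b)] each removed disc contains exactly one point of $S\setminus B$.
\end{itemize}
We must show that a nonzero element of $Y$ cannot restrict to zero on $\Omega^\circ$. Suppose that one does.

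Choose a finite extension of $\Q_2$ over which $Y$ and this element are defined. Let $\pi$ be a uniformizer, and extend $\Lambda$ to the ring of integers. Let $\tilde Y$ be the preimage of $Y$ in $H=H^1(C_{\bar\Q},\Lambda)$. The torsion submodule of $H$ is $H^0(C_{\bar\Q},\Lambda\otimes\Q_2/\Z_2)$, on which $G_\Q$ acts through a $2$-group. Hence $U$ is not a constituent of $\tilde Y/\pi$. Since $H/\tilde Y$ is torsion-free, $\tilde Y/\pi$ embeds in $H^1(C_{\bar\Q},\Lambda/\pi)$. By \eqref{eq:mod2}, every element of $\tilde Y/\pi$ thus has the form
\begin{equation}\label{eq:lambda}
 \sum_{c\in S}[x-c]\otimes\lambda_c,\qquad\text{with $\lambda_c$ constant for $c\in B$.}
\end{equation}

Choose $y\in\tilde Y$ that is primitive modulo torsion and whose restriction to $\Omega^\circ$ is a torsion class. By (a), the classes of $f$ and $1-f$ are linearly independent in $H^1(\Omega^\circ,\F_2)$. Indeed, $f$ has odd order at $0$, and $1-f$ has odd order at the points of $B$. By the Frattini argument, $\pi_1(\Omega^\circ)$ surjects onto the maximal pro-$2$ quotient of the geometric fundamental group of $X$. So $\Lambda$ has the same geometric monodromy group on $\Omega^\circ$ as on $C$. It follows that restriction is an isomorphism on the torsion of $H^1$. After subtracting a torsion class, we may assume that $y$ restricts to zero on $\Omega^\circ$.

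Write the reduction of $y$ in the form \eqref{eq:lambda}. As it vanishes on $\Omega^\circ$, we have $\lambda_c=0$ for $c\in\Omega$, and the sum of the $\lambda_c$ over each removed disc is zero. By (a) and \eqref{eq:lambda}, $\lambda_c=0$ for all $c\in B$. By (b), $\lambda_c=0$ for all $c\in S$. So $y$ is divisible by $\pi$, a contradiction.
\end{proof}

\subsection{The monodromy operator}

\begin{proposition}\label{prop:N}
The space $V$ is the direct sum of the centered chains listed in Table~\ref{tab:chains}. In particular, $0<\rank N<wp$. Moreover,
\[
 \ker N\subset V_\old\oplus T\oplus K .
\]
\end{proposition}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
origin & length & weights & number of chains\\
\hline\hline
$P$ and the discs $O_z$ & $w+1$ & $2w,\dots,2,0$ & $s$\\
$\Delta$ & $w$ & $2w-1,\dots,3,1$ & $e-1$\\
$\Delta$ & $w-1$ & $2w-2,\dots,4,2$ & $1$\\
$K$ and $V_\old$ & $1$ & $w$ & all the others\\
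\hline
\end{tabular}
\medskip
\caption{Chains at the prime $p$}\label{tab:chains}
\end{table}

\begin{proof}
Lemma~\ref{lem:support} applies to $V_\old$, so the sum $V'=V_\old\oplus T\oplus K$ is direct. We have
\[
 \dim T+\dim K+\dim H^1(P,j_*\cF)=(ew-1)+s(bw-1)+sw=n .
\]
Thus $V/V'\cong H^1(P,j_*\cF)$ by Lemma~\ref{lem:P}.

Write $V_i$ for the part of weight $i$. All weights of $V'$ are less than $2w$. So $\dim V_{2w}=s$, and $N^k\colon V_{2w}\to V_2$ is injective. The pairing identifies $V_i$ with the dual of $V_{2w-i}$, and $N$ is skew for it. Hence $\dim V_0=s$, and $N^k\colon V_{2k}\to V_0$ is surjective.

Now $V_{2k}=NV_{2w}+V'_{2k}$. The operator $N^k$ kills $V'_{2k}$, because $N$ kills $V_\old\oplus K$ and $T$ has no weight $0$. Therefore $N^{w}\colon V_{2w}\to V_0$ is bijective. This gives $s$ chains of length $w+1$. They map onto $V/V'$, and they meet $V'$ exactly in $V_0$, which is the weight $0$ part of $K$. The remaining chains are given by Lemmas~\ref{lem:T} and~\ref{lem:K}. The assertions on the rank and the kernel can be read off from the table.
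\end{proof}

\subsection{Irreducibility}

\begin{proposition}\label{prop:irred}
The representation $V_\new$ is absolutely irreducible.
\end{proposition}

\begin{proof}
Let $W\subset V_\new$ be stable under $G_\Q$. Its determinant is a Hodge--Tate character of $G_\Q$, hence a power of the cyclotomic character times a character of finite order. The power is determined by purity at the good primes. It follows that the average weight of $W$ at $p$ is $w$.

Decompose each eigenspace of $\tau$ on $W$ into chains. Such a chain ends in a vector of $\ker N$ of some weight $w-i$. By Proposition~\ref{prop:N}, its length is at most $i+1$. So its average weight is at most $w$, with equality only if the length is $i+1$. Hence equality holds for every chain. By Lemma~\ref{lem:T}, $V_\psi$ is a single chain of length $w$, with lowest weight $1$. We conclude that $W_\psi=0$ or $W_\psi=V_\psi$.

By \eqref{eq:mu} and the self-duality of $U$, either $W$ or its orthogonal complement in $V_\new$ is a subrepresentation $Y$ with $\mu(Y)=0$. Put $Y^+=Y\oplus V_\old$. Lemma~\ref{lem:support} gives $Y^+\cap(T\oplus K)=0$. Together with Proposition~\ref{prop:N}, this shows that $Y^+\cap\ker N=V_\old$. Thus the nilpotent operator $N$ is injective on $Y$, and $Y=0$.
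\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}
The rank and the Hodge vector were found in Proposition~\ref{prop:motive}. Let $\fg$ be the Lie algebra of the Zariski closure of the image of $G_\Q$ on $V_\new$. It is reductive by Proposition~\ref{prop:irred}, and it contains $N$. Both $N$ and $\tau-1$ vanish on $V_\old$. Admissibility gives
\begin{equation}\label{eq:sizes}
 m-1>wp,\qquad n<(w+1)m,\qquad \sqrt n>wp>4 .
\end{equation}

\emph{Step 1: $V_\new$ is isotypic for $\fg$.} Let $W_1,\dots,W_r$ be the isotypic components. They are permuted transitively by $G_\Q$. Since $N$ has a chain of length $w+1$, each has dimension at least $w+1$. So $r<m$.

Let $G'$ be the kernel of the permutation action on the $W_i$. It is normal in $G_\Q$, of index at most $(m-1)!$. By Proposition~\ref{prop:alt}, its image in the symmetric group of $B$ contains $\mathfrak A_m$. So $U$ is irreducible for $G'$, and by transitivity it occurs in the reduction of every $W_i$. In particular $\dim W_i\ge m-1$.

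A component moved by $\tau$ would meet $V^\tau$ trivially. This is impossible by \eqref{eq:mu} and \eqref{eq:sizes}, so $\tau\in G'$. Then $V_\psi$ is the direct sum of the nonzero $N$-stable spaces $(W_i)_\psi$. As $V_\psi$ is a single chain, $r=1$.

\emph{Step 2: $[\fg,\fg]$ is simple and acts irreducibly.} Let $\fg_i$ be the simple ideals of $\fg$. By Step 1, $V_\new$ is the tensor product of irreducible $\fg_i$-modules $A_i$ and a multiplicity space. Write $N=\sum N_i$ with $N_i\in\fg_i$. Each $N_i$ lies in the closure of the orbit of $N$. So $N_i\ne0$ implies
\[
 n/\dim A_i\le\rank N<wp<\sqrt n .
\]
At most one $A_i$ has dimension greater than $\sqrt n$. Hence exactly one $N_i$ is nonzero, and the corresponding ideal is normalized by $G_\Q$.

Write $V_\new=A\otimes A'$, where $A=A_i$ for this index. Then $N=N_i\otimes1$, and $\tau=\alpha\otimes\alpha'$ with $\alpha$ and $\alpha'$ diagonalizable. If $\alpha'$ were not scalar, the fixed space of $\tau$ would have codimension at least $\dim A>wp$, contrary to \eqref{eq:mu}. So $V_\psi$ is the tensor product of an eigenspace of $\alpha$ with $A'$. As it is a single chain, $\dim A'=1$.

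\emph{Step 3: identification of $\fg$.} By Sen's theorem \cite{Sen}, after an extension of scalars $\fg$ contains a semisimple element whose eigenvalues are the Hodge--Tate weights. It has exactly two eigenvalues. An irreducible representation of a simple Lie algebra with such an element is one of the following \cite[\S3]{Ser}, \cite[Table~4.2]{Pink}: an exterior power of the standard representation of $\mathfrak{sl}_r$, the standard representation of a symplectic or orthogonal algebra, or a spin or half-spin representation.

Our representation is self-dual for $[\fg,\fg]$, so an exterior power would have to be $\bigwedge^i\bar\Q_2^{\,2i}$. On this representation a root vector has rank $\binom{2i-2}{i-1}>n/4$. On a spin or half-spin representation, a long root vector has rank $n/4$. The closure of every nonzero nilpotent orbit contains the long root vectors. In these cases we would therefore have $\rank N\ge n/4$, whereas $\rank N<\sqrt n<n/4$. So $[\fg,\fg]$ is the full symplectic or orthogonal algebra of the pairing.

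Finally, the Lie algebra of the $2$-adic image has the same derived algebra as its algebraic hull. The similitude character is the $(-w)$-th power of the cyclotomic character, which has open image. Hence the image of $G_\Q$ is open in the group of similitudes. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The motivic Galois group of a motive, extended to $\Q_2$, contains the $2$-adic Galois image \cite{And}. In view of Theorem~\ref{thm:explicit}, only the following statement remains to be proved.

\begin{proposition}
Fix $w\ge2$. Every sufficiently large even integer $n$ equals $w(D-1)-s-1$ for some admissible triple $(s,p,b)$.
\end{proposition}

\begin{proof}
Implied constants may depend on $w$.

\emph{Choice of $s$.} Put $a=-(n+1+2w)$ and $g=\gcd(a,2w^2)$. Then $g$ is odd, and its prime factors divide $w$. The integer $w(n+1)(n+w+1)$ has $O(\log n)$ prime factors. By the prime number theorem for progressions, there is an odd prime $s'\ll(\log n)^2$ that does not divide this integer and satisfies $s'\equiv a/g\pmod{2w^2/g}$. Put
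\[
 s=gs',\qquad D=1+\frac{n+s+1}{w},\qquad m=D-s-1 .
\]
Then $s$ is odd, $s\equiv a\pmod{2w^2}$, and $D$ is an integer with $D\equiv-1\pmod{2w}$. In particular $D$ is odd, and $D(D-1)$ is prime to $g$. Modulo $s'$ we have $w(D-1)\equiv n+1$ and $wD\equiv n+w+1$. Hence $s$ is prime to $D(D-1)$, and so to $m$.

\emph{Choice of $p$.} Let $m'$ be the product of the primes that divide $m$ but not $s+1$. It is prime to $4s$. Put $y=n^{1/10}$. We count the primes $p\le y$ with
\[
 p\equiv1\ (\mathrm{mod}\ 4),\qquad p\equiv D\ (\mathrm{mod}\ s),\qquad \gcd(p-s-1,m')=1 .
\]
By inclusion and exclusion, their number is an alternating sum, over the divisors $\delta$ of $m'$, of the number of primes up to $y$ in a reduced residue class modulo $4s\delta$.

We replace each term by $\operatorname{li}(y)/\varphi(4s\delta)$. For $\delta\le y^{1/3}$, the total error is $O(y/(\log y)^{10})$ by the Bombieri--Vinogradov theorem \cite[Ch.~28]{Dav}. For $\delta>y^{1/3}$, each error is trivially $O(y^{3/4})$, and $m'$ has only $n^{o(1)}$ divisors. The main term is
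\[
 \frac{\operatorname{li}(y)}{\varphi(4s)}\prod_{\ell\mid m'}\Big(1-\frac1{\ell-1}\Big)\gg\frac{y}{(\log y)^5}.
\]
For large $n$ we can therefore choose such a prime with $p\ge s+4$ and $p\nmid D$.

\emph{Verification.} The integer $b=(D-p)/s$ is even and prime to $p$. The integer $e=p-s-1$ is prime to $m'$. It is also prime to $s+1$, because $p>s+1$. So $\gcd(e,sb)=\gcd(e,m)=1$. Finally $b\gg n/(\log n)^2$, while $p^5\le n^{1/2}$. Thus $(s,p,b)$ is admissible for large $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Take an admissible triple in weight $2$ with $n=2d$. Consider the minimal elliptic surface with Weierstrass model
\[
 (1-f(x))\,\eta^2=\xi(\xi-1)(\xi-f(x)).
\]
Its $H^2$ is the direct sum of $V=V_\new$ and the span of the zero section and the fiber components. As $V$ has Hodge vector $(d,0,d)$, the geometric genus is $d$, the Picard number equals $h^{1,1}$, and $V$ is the transcendental part.
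\end{proof}

\section{Discussion and outlook}

Theorem~\ref{thm:main} leaves finitely many vectors $(d,0,\dots,0,d)$ undecided in each weight. These include $d=1$ in odd weight, which is conjecturally the question whether there is a newform of weight $w+1$ with rational coefficients and without complex multiplication. We have not computed $d_0(w)$.

Our proof uses the prime $2$ in an essential way, through the constancy of $\Lambda/2$. It determines the identity component of the motivic Galois group, which does not depend on a prime. It does not prove that the $\ell$-adic image is open for odd $\ell$, although the Tate conjecture predicts this. Nor does it determine the Mumford--Tate group. That group would be the full connected group of similitudes if all Hodge classes were known to be motivated.

\end{document}
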